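\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ohstar}{\Oo^\star}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Smaller semidefinite formulations of the matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove that the matching polytope and the perfect matching polytope of an $n$-vertex graph
have semidefinite extended formulations of size $\Ohstar(2^{n/4})$.\footnote{We write $\Ohstar(f(n))$ for $f(n)\cdot n^{\Oo(1)}$.}
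This is the square root of the bound of Faenza et al.\ [Math.\ Program.\ 2015],
which was the best one known for linear and semidefinite programs alike.

Next, we turn to lower bounds. We consider formulations that charge the slack of an odd-set inequality
to the matching edges leaving the set, a class that contains both constructions.
We show that in this class the optimal size is $2^{n/4}$ for semidefinite programs and $2^{n/2}$ for linear programs,
up to polynomial factors, and we determine the whole trade-off between the number and the order of semidefinite blocks.

The same argument shows that two players, holding an odd set and a perfect matching,
need $n/2+o(n)$ bits to find a matching edge that leaves the set,
and that monotone formulas for perfect matching have at least $2^{n/2}/n^5$ leaves.
\end{abstract}

\section{Introduction}

Edmonds' description of the matching polytope \cite{edmonds} has an inequality for each of the $2^{n-1}$ odd sets of vertices.
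How far additional variables can compress this description is a central question in the theory of extended formulations,
going back to Yannakakis \cite{yannakakis}.
We now know that the size must stay exponential:
Rothvo\ss{} \cite{rothvoss} proved a $2^{\Omega(n)}$ lower bound for linear programs,
and a recent preprint of OpenAI \cite{openai} gives such a bound for semidefinite programs.
What remains open is the base of the exponent.

On the side of constructions, Faenza, Fiorini, Grappe and Tiwary \cite{ffgt} covered all perfect matchings
by $\Ohstar(2^{n/2})$ complete bipartite graphs and obtained a linear formulation of this size;
see also \cite{kpt,szusterman} for related formulations.
As far as we know, no smaller formulation has been found since, even with semidefinite constraints allowed.
Kaniewski, Lee and de Wolf \cite{kldw} approximated the slack matrix of the perfect matching polytope
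by a matrix of subexponential semidefinite rank, but their approximation does not give an exact formulation.
Hence it was not known whether semidefinite constraints lead to any exponential saving over the $2^{n/2}$ bound.

Our main result is that they halve the exponent.

\begin{theorem}\label{thm:sdp}
The matching polytope and the perfect matching polytope of any $n$-vertex graph
have semidefinite extended formulations of size $\Oo(n^3 2^{n/4})$.
\end{theorem}

The formulations are explicit, and their correctness rests only on Edmonds' theorem.
We list the edges of a matching one by one and watch the parity with which an odd set $U$ meets the vertices listed so far.
The slack of the inequality for $U$ is twice the number of times this parity drops from odd to even.
A device from exact algorithms for counting perfect matchings, due to Bj\"orklund \cite{bjorklund}
and put in terms of alternating cycles by Cygan and Pilipczuk \cite{cp}, confines the vertex sets that occur here to a fixed family of size $\Ohstar(2^{n/2})$.
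A linear program would spend one inequality on each of these sets.
However, the family has a product structure, and a parity can be written as the square of a difference of two characters, one from each factor.
Therefore a semidefinite program needs rows and columns only for the two factors.
The use of sums of squares over a small set of characters to build semidefinite lifts follows Fawzi, Saunderson and Parrilo \cite{fsp}.

In the second part of the paper we ask whether this approach can go further.
For a set $U$ and a perfect matching $M$ of $K_n$, let $c(U,M)=|M\cap\delta(U)|$ be the number of edges of $M$ leaving $U$.
By the factorization theorems \cite{yannakakis,fmptw,gpt}, finding a small formulation amounts to writing the slack $c(U,M)-1$, for odd $U$,
as the inner product of two small positive semidefinite matrices, one depending on $U$ and the other on $M$.
We study factorizations in which every term is charged to a crossing edge.

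\begin{definition}\label{def:supported}
An {\em edge-supported factorization} with $k$ blocks of order $r$ consists of positive semidefinite
block-diagonal matrices $C_e(U)$ and $Z_e(M)$, each having $k$ blocks of order $r$, such that
\begin{equation}\label{eq:supported}
c(U,M)-1=\sum_{e\in M\cap\delta(U)}\langle C_e(U),Z_e(M)\rangle
\end{equation}
for every odd set $U$ and every perfect matching $M$ of $K_n$.
Its {\em size} is $kr$, and it is {\em linear} if $r=1$.
\end{definition}

Setting $C_e(U)=0$ for $e\notin\delta(U)$ and $Z_e(M)=0$ for $e\notin M$ turns it into an ordinary factorization, larger by a factor of $\binom n2$.
Both the proof of Theorem~\ref{thm:sdp} and the bipartite covers of \cite{ffgt} give edge-supported factorizations
(see Section~\ref{sec:constructions}). For this class we obtain tight bounds.

\begin{theorem}\label{thm:tradeoff}
Let $n\geq 6$ be even. Every edge-supported factorization with $k$ blocks of order $r$ satisfies
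$$kr^2\geq \frac{2^{n/2}}{2n^7}.$$
Conversely, there is one with $k=n^22^{n/2}$ and $r=1$, and for every integer $0\leq t\leq n/4$
there is one with $k=2^{n/2-2t}$ and $r=2(n+1)2^t$.
\end{theorem}

Thus, up to polynomial factors, the smallest size in this class is $2^{n/4}$ in general and $2^{n/2}$ in the linear case.
We stress that the lower bound is restricted to this class.
We do not determine the exponent for arbitrary formulations,
and we do not prove an unconditional separation between linear and semidefinite formulations of matching.

Factorizations of this kind are closely related to monotone computation; see Hrube\v{s} \cite{hrubes}.
In the {\em odd cut game}, Alice holds an odd set $U$, Bob holds a perfect matching $M$ of $K_n$,
and they have to agree on an edge of $M\cap\delta(U)$.
This game is a restriction of the monotone Karchmer--Wigderson game \cite{kw} of the perfect matching function,
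for which Raz and Wigderson \cite{rw} proved an $\Omega(n)$ lower bound.
For the odd cut game we find the leading constant.

\begin{theorem}\label{thm:game}
Let $n\geq 6$ be even. The deterministic communication complexity of the odd cut game
is at least $n/2-5\log_2 n$ and at most $n/2+\Oo(\log^2 n)$.
Moreover, every monotone formula that decides whether an $n$-vertex graph has a perfect matching has at least $2^{n/2}/n^5$ leaves.
\end{theorem}

Both lower bounds come from one rank estimate, Lemma~\ref{lem:rank}.
Its proof extrapolates from odd values of $c(U,M)$ to the impossible value $0$, in the spirit of Grigoriev's functionals \cite{grigoriev},
and bounds the result by a spectral computation on a slice of the cube, as in Razborov's work on disjointness \cite{razborov}.

\paragraph{Organization of the paper}
We fix notation and quote the tools we need in Section~\ref{sec:prelim}.
Section~\ref{sec:properties} collects the combinatorial facts behind all our upper bounds,
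and Section~\ref{sec:sdp} uses them to prove Theorem~\ref{thm:sdp}.
Theorem~\ref{thm:tradeoff} is proved in Section~\ref{sec:supported} and Theorem~\ref{thm:game} in Section~\ref{sec:game}.
The rank estimate in Section~\ref{sec:rank} can be read directly after the preliminaries.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a simple graph. We treat edges as two-element sets.
For $U\subseteq V$, by $\delta(U)$ and $E[U]$ we denote the sets of edges with exactly one and with both ends in $U$, respectively.
A set is {\em odd} if its cardinality is odd. For $x\in\RR^E$ and $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$.
The (perfect) matching polytope of $G$ is the convex hull of the incidence vectors of its (perfect) matchings.

\begin{theorem}[Edmonds \cite{edmonds}]\label{thm:edmonds}
The matching polytope of $G$ consists of the vectors $x\geq 0$ with $x(\delta(v))\leq 1$ for all $v\in V$
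and $x(E[U])\leq(|U|-1)/2$ for all odd $U\subseteq V$.
The perfect matching polytope is its face on which $x(\delta(v))=1$ for all $v\in V$.
\end{theorem}

A {\em semidefinite extended formulation} of a polytope $P$ is a system of linear equations in real positive semidefinite matrix variables,
whose solution set is mapped onto $P$ by an affine map.
As usual, its {\em size} is the sum of the orders of the matrix variables, and equations are not counted.
A nonnegative scalar is a variable of order one.

For real matrices we write $\langle A,B\rangle=\sum_{i,j}A_{ij}B_{ij}$.
The Frobenius norm is denoted $\|A\|_F$ and the operator norm $\|A\|$.
We use the following two standard facts.

\begin{lemma}\label{lem:norms}
For matrices $K,A$ of the same shape, $\langle K,A\rangle^2\leq\|K\|^2\cdot\rank(A)\cdot\|A\|_F^2$.
\end{lemma}
\begin{proof}
The singular value decomposition of $A$ shows that $|\langle K,A\rangle|$ is at most $\|K\|$ times the sum of the singular values of $A$.
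By the Cauchy--Schwarz inequality this sum is at most $\sqrt{\rank(A)}\,\|A\|_F$.
\end{proof}

\begin{lemma}[see \cite{james}]\label{lem:specht}
Let $X$ be a set of $2s$ elements, $s\geq 1$. Let $H$ be the space of real functions $\varphi$ on the $s$-element subsets of $X$
such that $\sum_{U\supseteq T}\varphi(U)=0$ for every $T\subseteq X$ with $|T|=s-1$.
Then $H$ is an irreducible representation of the symmetric group of $X$, namely the Specht module of shape $(s,s)$,
and $\dim H=\binom{2s}{s}/(s+1)$.
\end{lemma}

\section{Properties of matchings and odd sets}\label{sec:properties}

Throughout this section $V=\{1,\ldots,n\}$ and $n=2m$.
We call the sets $\{1,2\},\{3,4\},\ldots,\{n-1,n\}$ the {\em pairs}; they need not be edges of the graph.
A set $Y\subseteq V$ {\em splits} a pair if it contains exactly one of its elements.
Let $\cY$ be the family of all sets that split at most two pairs.
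Every member of $\cY$ is a union of pairs together with at most two further vertices, so $|\cY|\leq n^22^m$.

The first lemma is the traversal of alternating cycles from \cite{cp}, with singletons allowed.

\begin{lemma}\label{lem:order}
The parts of any partition of $V$ into sets of size one or two can be ordered as $e_1,\ldots,e_q$
so that $Y_i=e_1\cup\cdots\cup e_i$ belongs to $\cY$ for every $0\leq i\leq q$.
\end{lemma}
\begin{proof}
We start with $Y_0=\emptyset$ and choose the parts greedily.
If $Y_i$ splits no pair, we take any unused part, and then $Y_{i+1}$ splits at most two pairs.
Otherwise, let $\{u,v\}$ be a pair with $u\in Y_i$ and $v\notin Y_i$, and take the part that contains $v$.
The pair $\{u,v\}$ is no longer split. The new part has at most one vertex other than $v$,
so at most one pair becomes split. Hence the number of split pairs does not grow in this case.
\end{proof}

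For $Y,U\subseteq V$, let $p_Y(U)\in\{0,1\}$ be the parity of $|Y\cap U|$, and let $\chi_Y(U)=(-1)^{|Y\cap U|}$.

\begin{lemma}\label{lem:identity}
Let $e_1,\ldots,e_q$ be an ordered partition of $V$ and let $Y_i=e_1\cup\cdots\cup e_i$.
For an odd set $U$, let $I$ be the set of indices $i$ for which $|e_i\cap U|$ is odd. Then
$$|I|-1=\sum_{i\in I}2p_{Y_{i-1}}(U).$$
\end{lemma}
\begin{proof}
The sequence $p_{Y_0}(U),\ldots,p_{Y_q}(U)$ starts with $0$, ends with $1$, and changes exactly at the indices in $I$.
Thus it changes from $0$ to $1$ once more often than from $1$ to $0$.
Consequently $|I|-1$ is twice the number of changes from $1$ to $0$, which is the right-hand side.
\end{proof}

We now describe the product structure of $\cY$.
Fix an integer $0\leq t\leq m/2$ and divide the pairs into three groups, having $m-2t$, $t$ and $t$ members.
Let $\cL_0,\cL_1,\cL_2$ be the families of all unions of pairs from the respective groups, including the empty union.

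\begin{definition}\label{def:W}
For $L\in\cL_0$, the family $\cW_L$ consists of all sets of the form $L\cup L_1\cup D$ or $L_2\cup D$,
where $L_1\in\cL_1$, $L_2\in\cL_2$, and $D\subseteq V$ has at most one element.
By $w_L(U)$ we denote the column vector $(\chi_W(U))_{W\in\cW_L}$.
\end{definition}

Note that $|\cL_0|=2^{m-2t}$ and $|\cW_L|\leq 2(n+1)2^t$.

\begin{lemma}\label{lem:square}
For every $Y\in\cY$ there are a set $L\in\cL_0$ and a positive semidefinite matrix $Q_Y$, with rows and columns indexed by $\cW_L$,
such that for all $U\subseteq V$
$$2p_Y(U)=w_L(U)^{\top}Q_Y\,w_L(U).$$
\end{lemma}
\begin{proof}
Write $Y$ as a disjoint union $L\cup L_1\cup L_2\cup D_1\cup D_2$, where $L\in\cL_0$, $L_1\in\cL_1$, $L_2\in\cL_2$ and $|D_1|,|D_2|\leq 1$.
The sets $A=L\cup L_1\cup D_1$ and $B=L_2\cup D_2$ belong to $\cW_L$, and $\chi_A\chi_B=\chi_Y$. Hence
$$2p_Y=1-\chi_A\chi_B=\tfrac12(\chi_A-\chi_B)^2.$$
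It suffices to take $Q_Y=\frac12(\mathbf{e}_A-\mathbf{e}_B)(\mathbf{e}_A-\mathbf{e}_B)^{\top}$,
where $\mathbf{e}_A$ and $\mathbf{e}_B$ are the unit vectors indexed by $A$ and $B$.
\end{proof}

\section{Semidefinite formulation of the matching polytope}\label{sec:sdp}

In this section we prove Theorem~\ref{thm:sdp}.
It is enough to treat the matching polytope, as the perfect matching polytope is obtained from it by adding equations.
After adding an isolated vertex if necessary, we may assume that $V=\{1,\ldots,n\}$ with $n=2m$.

Let $\bar E$ consist of the edges of $G$ and of all singletons $\{v\}$ for $v\in V$.
For $U\subseteq V$, let $\partial(U)$ be the set of those $e\in\bar E$ for which $|e\cap U|$ is odd.
We extend a vector $x\in\RR^E$ to $\bar E$ by $x_{\{v\}}=1-x(\delta(v))$. Then
$$x(\partial(U))=x(\delta(U))+|U|-\sum_{v\in U}x(\delta(v))=|U|-2x(E[U]),$$
so Theorem~\ref{thm:edmonds} takes the following form.

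\begin{observation}\label{obs:edmonds}
A vector $x\in\RR^E$ belongs to the matching polytope if and only if its extension to $\bar E$ is nonnegative
and satisfies $x(\partial(U))\geq 1$ for every odd set $U$.
\end{observation}

Our formulation has a variable $x_e\geq 0$ for each $e\in\bar E$, and a positive semidefinite matrix variable $Z_{e,L}$, indexed by $\cW_L$,
for each $e\in\bar E$ and $L\in\cL_0$. The equations are
\begin{align}
\sum_{e\in\bar E:\ v\in e}x_e&=1 &&\text{for all } v\in V,\label{eq:degree}\\
x(\partial(U))-1&=\sum_{e\in\partial(U)}\ \sum_{L\in\cL_0}w_L(U)^{\top}Z_{e,L}\,w_L(U) &&\text{for all odd } U\subseteq V.\label{eq:odd}
\end{align}

\begin{lemma}\label{lem:correct}
The projection of the solution set of \eqref{eq:degree} and \eqref{eq:odd} onto the coordinates $(x_e)_{e\in E}$ is the matching polytope of $G$.
\end{lemma}
\begin{proof}
In any solution, \eqref{eq:degree} says that $x_{\{v\}}=1-x(\delta(v))$, and the right-hand side of \eqref{eq:odd} is nonnegative.
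By Observation~\ref{obs:edmonds} the projection is contained in the matching polytope.

The solution set is convex, so for the other inclusion it suffices to lift the incidence vector of a matching $M$.
The edges of $M$ and the singletons of the vertices missed by $M$ form a partition of $V$.
Order it as $e_1,\ldots,e_q$ using Lemma~\ref{lem:order}.
Put $x_e=1$ for these parts and $x_e=0$ for the other elements of $\bar E$; this satisfies \eqref{eq:degree}.
For each $i$, apply Lemma~\ref{lem:square} to $Y_{i-1}$, and set $Z_{e_i,L}=Q_{Y_{i-1}}$ for the set $L$ given by that lemma.
All the remaining matrices are zero.

Let $U$ be odd and let $I=\{i: e_i\in\partial(U)\}$.
The left-hand side of \eqref{eq:odd} equals $|I|-1$, while the right-hand side equals $\sum_{i\in I}2p_{Y_{i-1}}(U)$.
They are equal by Lemma~\ref{lem:identity}.
\end{proof}

The size of the formulation is at most $|\bar E|\left(1+2^{m-2t}\cdot 2(n+1)2^t\right)$.
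For $t=\lfloor m/2\rfloor$ this is $\Oo(n^2\cdot n2^{\lceil m/2\rceil})=\Oo(n^32^{n/4})$, and Theorem~\ref{thm:sdp} follows.

We remark that the $2^{n-1}$ equations \eqref{eq:odd} never have to be listed.
The indicator of $e\in\partial(U)$ is $(1-\chi_e(U))/2$, so both sides of \eqref{eq:odd} are linear combinations of functions $\chi_T$,
where $T$ differs from a union of pairs in at most four vertices.
On odd sets, the only linear relations among the functions $\chi_T$ are those generated by $\chi_{V\setminus T}=-\chi_T$.
Comparing coefficients therefore gives an equivalent system of $\Ohstar(2^{n/2})$ equations.

\section{Edge-supported factorizations}\label{sec:supported}

From now on $G=K_n$ with $n$ even, and all matchings are perfect.
We begin with the constructions claimed in Theorem~\ref{thm:tradeoff}.
Then we prove the rank estimate and deduce the lower bound from it.

\subsection{Constructions}\label{sec:constructions}

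Order the edges of a matching $M$ as $e_1,\ldots,e_m$ using Lemma~\ref{lem:order}. For odd $U$, Lemma~\ref{lem:identity} reads
$$c(U,M)-1=\sum_{i:\ e_i\in\delta(U)}2p_{Y_{i-1}}(U).$$
To get a linear factorization, index the diagonal entries by $\cY$.
Let $C_e(U)$ have the entry $2p_Y(U)$ at position $Y$, and let $Z_{e_i}(M)$ have a single nonzero entry, equal to one, at position $Y_{i-1}$.
To get a factorization with parameter $t$, index the blocks by $\cL_0$.
Let the block $L$ of $C_e(U)$ be $w_L(U)w_L(U)^{\top}$, and let $Z_{e_i}(M)$ have a single nonzero block, the matrix $Q_{Y_{i-1}}$ of Lemma~\ref{lem:square}.
In both cases $\langle C_{e_i}(U),Z_{e_i}(M)\rangle=2p_{Y_{i-1}}(U)$, so \eqref{eq:supported} holds.
Padding with zeros gives the values of $k$ and $r$ stated in Theorem~\ref{thm:tradeoff}.

Let us also check that the bipartite covers of \cite{ffgt} fit Definition~\ref{def:supported}.
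Suppose that every edge of $M$ has exactly one end in $X$.
For odd $U$ the number $d=|U\cap X|-|U\setminus X|$ is odd, hence nonzero.
For $e\in\delta(U)$ put $s_e=1$ if the end of $e$ in $U$ lies in $X$, and $s_e=-1$ otherwise.
The edges of $M$ inside $U$ contribute nothing to $d$, so $\sum_{e\in M\cap\delta(U)}s_e=d$ and
$$c(U,M)-1=\sum_{e\in M\cap\delta(U)}\left(1-\frac{s_e}{d}\right).$$
Each summand is nonnegative and depends only on $e$, $U$ and $X$.
Thus a cover by $k$ bipartitions gives a linear edge-supported factorization of size $k$.

\subsection{A rank estimate}\label{sec:rank}

Our goal here is the following lemma, which says that a unit cannot be distributed among the crossing edges by bounded matrices of small rank.

\begin{lemma}\label{lem:rank}
Let $n\geq 6$ be even. For each edge $e$ of $K_n$, let $A_e$ be a real matrix with rows indexed by odd sets and columns indexed by perfect matchings.
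Assume that for all $U$ and $M$
\begin{equation}\label{eq:unit}
\sum_{e\in M\cap\delta(U)}A_e(U,M)=1,
\end{equation}
and that $|A_e(U,M)|\leq\beta$ whenever $e\in M\cap\delta(U)$. Then some $A_e$ has rank at least $2^{n/2}/(\beta^2n^5)$.
\end{lemma}

We first construct a test matrix for the instance that remains after one crossing edge is removed.
Let $J\geq 1$ and let $X$ be a set of $4J$ vertices.
Let $\cU$ be the family of $2J$-element subsets of $X$, and let $\cM$ be the family of perfect matchings on $X$.
For $U\in\cU$ and $M\in\cM$ we have $c(U,M)=2j$ for some $0\leq j\leq J$.
For a fixed $M$, the number of sets $U\in\cU$ with $c(U,M)=2j$ is
\begin{equation}\label{eq:nj}
n_j=\binom{2J}{2j}4^j\binom{2J-2j}{J-j}=\frac{(2J)!\,4^j}{(2j)!\,(J-j)!^2},
\end{equation}
as we choose the crossing edges, their ends in $U$, and the $J-j$ edges inside $U$.
Define a matrix $K$ on $\cU\times\cM$ by
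$$K(U,M)=\frac{(-1)^j\binom{J}{j}}{n_j\,|\cM|}\qquad\text{if } c(U,M)=2j.$$
If $\mu_j(A)$ denotes the average of a matrix $A$ over the positions with $c(U,M)=2j$, then
\begin{equation}\label{eq:difference}
\langle K,A\rangle=\sum_{j=0}^J(-1)^j\binom Jj\mu_j(A).
\end{equation}

\begin{lemma}\label{lem:harmonic}
Every column of $K$ belongs to the space $H$ of Lemma~\ref{lem:specht}, taken with $s=2J$.
\end{lemma}
\begin{proof}
Fix $M\in\cM$ and group its $2J$ edges into $J$ couples. This partitions $X$ into four-element sets $X_1,\ldots,X_J$.
On the two-element subsets of $X_i$ define a signed measure $\nu_i$,
giving weight $1/2$ to each of the two edges of $M$ and weight $-1/4$ to each of the other four subsets.
The total weight of $\nu_i$ is zero, and so is the weight of the subsets containing any given vertex.

Taking unions, we view the product $\nu=\nu_1\otimes\cdots\otimes\nu_J$ as a signed measure on $\cU$.
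A set $T$ with $|T|=2J-1$ has at most one vertex in some $X_i$.
The sum $\sum_{U\supseteq T}\nu(U)$ is a product of $J$ factors, and the $i$-th factor is zero. Hence $\nu\in H$.

Each $\nu_i$ is a difference of two probability distributions: one on the subsets that cut no edge of $M$, and one on the subsets that cut two.
Expanding the product, we see that $\nu$ has total weight $(-1)^j\binom Jj$ on the sets with $c(U,M)=2j$.
Now average $\nu$ over all groupings of the edges into couples.
The average is invariant under the stabilizer of $M$ in the symmetric group of $X$, and this stabilizer is transitive on the sets $U\in\cU$ with a given value of $c(U,M)$.
Therefore the average equals $|\cM|\cdot K(\cdot,M)$, and it lies in $H$.
\end{proof}

\begin{lemma}\label{lem:opnorm}
The operator norm of $K$ satisfies
$$\|K\|^2\leq\frac{(J+1)(2J+1)^2}{4^J\,|\cU|\,|\cM|}.$$
\end{lemma}
\begin{proof}
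By \eqref{eq:nj},
$$\frac{\binom Jj^2}{n_j}=\frac{\binom{2j}{j}}{4^j\binom{2J}{J}}\leq\frac{1}{\binom{2J}{J}}\leq\frac{2J+1}{4^J},$$
and consequently
\begin{equation}\label{eq:frobenius}
\|K\|_F^2=\sum_{j=0}^J\frac{\binom Jj^2}{n_j\,|\cM|}\leq\frac{(J+1)(2J+1)}{4^J\,|\cM|}.
\end{equation}
The matrix $KK^{\top}$ is symmetric and commutes with the permutations of $X$, so its eigenspaces are invariant under them.
Its image is contained in $H$ by Lemma~\ref{lem:harmonic}, and $H$ is irreducible.
Hence $KK^{\top}$ is $\|K\|^2$ times the orthogonal projection onto $H$.
Taking traces and using Lemma~\ref{lem:specht}, we get
$$\|K\|^2\cdot\frac{|\cU|}{2J+1}=\|K\|_F^2.$$
Together with \eqref{eq:frobenius} this gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Assume first that $n=4J+2$. For an ordered pair $(u,v)$ of distinct vertices,
identify $V\setminus\{u,v\}$ with $X$ and define a matrix on $\cU\times\cM$ by
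$$A^{u,v}(U,M)=A_{uv}\bigl(U\cup\{u\},\,M\cup\{uv\}\bigr).$$
This is a submatrix of $A_{uv}$, and all its entries have absolute value at most $\beta$.

Fix $0\leq j\leq J$. Consider all triples $(U,M,(u,v))$ on the vertex set $V$ in which $|U|=2J+1$, $c(U,M)=2j+1$, $uv\in M$, $u\in U$ and $v\notin U$.
We compute the average of $A_{uv}(U,M)$ over these triples in two ways.
Each admissible $(U,M)$ occurs in exactly $2j+1$ triples, so by \eqref{eq:unit} the average is $1/(2j+1)$.
On the other hand, the triples with a fixed $(u,v)$ correspond to the $n_j|\cM|$ positions of $A^{u,v}$ with $2j$ crossing edges.
Therefore the average of $\mu_j(A^{u,v})$ over all $(u,v)$ equals $1/(2j+1)$.

By \eqref{eq:difference}, the average of $\langle K,A^{u,v}\rangle$ over all $(u,v)$ is
$$\sum_{j=0}^J\frac{(-1)^j\binom Jj}{2j+1}=\int_0^1(1-z^2)^J\,dz\geq\int_0^1(1-z)^J\,dz=\frac1{J+1}.$$
Choose $(u,v)$ with $\langle K,A^{u,v}\rangle\geq 1/(J+1)$.
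As $\|A^{u,v}\|_F^2\leq\beta^2|\cU|\,|\cM|$, Lemmas~\ref{lem:norms} and~\ref{lem:opnorm} yield
\begin{equation}\label{eq:rank}
\rank(A_{uv})\geq\frac{4^J}{\beta^2(J+1)^3(2J+1)^2}\geq\frac{54\cdot 2^{n/2}}{\beta^2n^5},
\end{equation}
where we used $4^J=2^{n/2-1}$, $2J+1=n/2$ and $J+1\leq n/3$.

If $n$ is divisible by four, then $n\geq 8$. Fix an edge, and keep only the matchings that contain it and the odd sets that avoid both its ends.
The resulting submatrices satisfy the assumptions of the lemma on $n-2$ vertices.
Applying \eqref{eq:rank} to them, we find a matrix of rank at least $27\cdot 2^{n/2}/(\beta^2n^5)$.
\end{proof}

\subsection{Lower bound}

Consider an edge-supported factorization with $k$ blocks of order $r$, and put
$$A_e(U,M)=1-\langle C_e(U),Z_e(M)\rangle.$$
The sum in \eqref{eq:supported} has $c(U,M)$ terms, so \eqref{eq:supported} is equivalent to \eqref{eq:unit}.
These terms are nonnegative and add up to less than $n/2$.
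Hence $|A_e(U,M)|\leq n$ whenever $e\in M\cap\delta(U)$.
Finally, block-diagonal matrices of the given shape lie in a space of dimension $kr^2$, so $\rank(A_e)\leq 1+kr^2\leq 2kr^2$.
Lemma~\ref{lem:rank} with $\beta=n$ gives $2kr^2\geq 2^{n/2}/n^7$.
This completes the proof of Theorem~\ref{thm:tradeoff}.

\section{Finding an edge of an odd cut}\label{sec:game}

It remains to prove Theorem~\ref{thm:game}. We start with the protocol.

Alice sends the parity of $|U\cap P|$ for each of the $n/2$ pairs $P$.
Bob orders his edges as $e_1,\ldots,e_m$ using Lemma~\ref{lem:order}.
Each $Y_i$ is a union of pairs and at most two further vertices.
Hence Bob can learn $p_{Y_i}(U)$ with $\Oo(\log n)$ more bits, by naming these vertices and asking whether they belong to $U$.
Since $p_{Y_0}(U)=0$ and $p_{Y_m}(U)=1$, a binary search with $\Oo(\log n)$ such queries finds an index $i$ with $p_{Y_{i-1}}(U)\neq p_{Y_i}(U)$.
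Then $e_i\in\delta(U)$, and Bob announces this edge. The total cost is $n/2+\Oo(\log^2n)$ bits.

For the lower bound, consider a protocol with $\ell$ leaves.
Its leaves partition the inputs $(U,M)$ into at most $\ell$ combinatorial rectangles,
each labeled with an edge that lies in $M\cap\delta(U)$ throughout the rectangle.
Let $A_e$ be the sum of the indicator matrices of the rectangles labeled $e$.
These matrices have entries in $\{0,1\}$ and rank at most $\ell$, and they satisfy \eqref{eq:unit}.
By Lemma~\ref{lem:rank} with $\beta=1$ we have $\ell\geq 2^{n/2}/n^5$,
so the protocol uses at least $n/2-5\log_2n$ bits in the worst case.

Finally, take a monotone formula with $\ell$ leaves that tests for a perfect matching.
By the theorem of Karchmer and Wigderson \cite{kw}, it gives a protocol with at most $\ell$ leaves
that, for a graph with a perfect matching and a graph without one, finds an edge present in the first and absent from the second.
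Bob uses the graph $(V,M)$. Alice uses the disjoint union of the cliques on $U$ and $V\setminus U$, which are both odd.
The edge they find lies in $M\cap\delta(U)$, and therefore $\ell\geq 2^{n/2}/n^5$.

\section{Conclusions and open problems}

Two questions seem to us the most natural next steps.
First, does the lower bound of Theorem~\ref{thm:tradeoff} hold for arbitrary factorizations?
A positive answer would show that the linear and semidefinite extension complexities of the perfect matching polytope
are $2^{n/2}$ and $2^{n/4}$, up to polynomial factors.
The difficulty is that a rectangle on which the slack is positive need not have a common crossing edge:
an example is given by two disjoint sets that are unions of edges of $M$ and both meet $U$ in an odd number of vertices.

Second, can one prove a lower bound of $2^{(1/4+\varepsilon)n}$, for some $\varepsilon>0$, for all linear formulations?
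By Theorem~\ref{thm:sdp}, this weaker statement would already imply that semidefinite programs
describe the matching polytope more compactly than linear programs by an exponential factor.

\end{document}
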